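\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}

\def\e{\varepsilon}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cP{{\mathcal P}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\title{Drawing all planar graphs on a random point set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that w.h.p.\ every $n$-vertex planar graph has a crossing-free straight-line drawing on one and the same set of $O(n^2)$ uniformly random points in the unit square. This matches a lower bound of Choi, Chrobak and Costello, and so determines the threshold for a random point set to be universal up to a constant factor.
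\end{abstract}

\section{Introduction}
A set $Q\subseteq\R^2$ is {\em $n$-universal} if every planar graph on $n$ vertices has a crossing-free straight-line drawing whose vertices are distinct points of $Q$. Such sets have been studied since de Fraysseix, Pach and Pollack \cite{FPP} and Schnyder \cite{Sch} showed that an $O(n)\times O(n)$ grid is $n$-universal. For a long time only the constant in this quadratic bound was improved, see Bannister, Cheng, Devanny and Eppstein \cite{BCDE}. Very recently, Gordon \cite{Go} constructed universal sets of size $n^{1+o(1)}$. These sets are highly structured, with exponentially stretched coordinates.

Our concern is with the number of {\em random} points that are needed. Let $Q_m$ consist of $m$ points chosen independently and uniformly from the unit square. Choi, Chrobak and Costello \cite{CCC} proved the following:
\begin{theorem}\label{lower}
If $m\leq (n/48e)^2$ then $\Pr(Q_m\text{ is $n$-universal})\leq 8\cdot 4^{-n/12}$.
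\end{theorem}
They give no upper bound, and we have not found one stated elsewhere. One can however be read off from a result of Bekos, Gronemann, Montecchiani and Symvonis \cite{BGMS}. They draw any triangulation on an $O(n)\times O(n)$ grid so that every vertex is at distance at least $1/2$ from every edge that does not contain it. Such a drawing remains plane if each vertex is moved by less than $1/4$. So $Q_m$ is universal once it meets each of $O(n^2)$ small discs, and this happens w.h.p.\ for some $m=O(n^2\log n)$.

The logarithm here comes from coupon collecting. When $m=O(n^2)$ a constant proportion of the discs are empty, and a given drawing finds a point for all of its vertices only with probability $e^{-\Omega(n)}$. The drawing must therefore be adapted to the points, and this must be possible for exponentially many graphs at once. Our main result is that it can be done.
\begin{theorem}\label{main}
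There is an absolute constant $C$ such that for sufficiently large $n$,
\[
m\geq Cn^2\text{ implies that }\Pr(Q_m\text{ is $n$-universal})\geq 1-e^{-n^{3/4}}.
\]
\end{theorem}
Thus the threshold is of order $n^2$. Equivalently, the largest $n$ for which $Q_m$ is $n$-universal is w.h.p.\ of order $m^{1/2}$. The choice of the square is not important.
\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item For uniformly random points in any fixed convex body in $\R^2$, the threshold for being $n$-universal is of order $n^2$.
\item There is a constant $C'$ with the following property. If $pM^2\geq C'n^2$ and each point of the $M\times M$ grid is kept independently with probability $p$, then w.h.p.\ the kept points are $n$-universal.
\end{enumerate}
\end{corollary}
We deduce these results from a statement about site percolation that makes no reference to graphs.

\paragraph{Some notation} A sequence of events holds {\em with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$. We write $\|\cdot\|$ for the maximum norm. The elements of $\Z^2$ are called {\em sites}, and $B(\rho)=\set{0,1,\ldots,\rho-1}^2$ for a positive integer $\rho$. Given a constant $K_0\geq1$, we say that $V\subseteq\Z^2$ is {\em sparse} if
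\begin{equation}\label{sparse}
|V\cap (z+B(\rho))|\leq K_0\rho^{3/2}\quad\text{for all $z\in\Z^2$ and }\rho\geq 1.
\end{equation}
For a large integer constant $r$ we define the scales
\[
r_0=1,\qquad r_1=r,\qquad r_{j+1}=r_j^8\ \ (j\geq1),\qquad \ell_j=r_j^4,
\]
and we let $J$ be the largest $j$ with $\ell_j\leq n^{1/10}$.

A {\em layout} is a sparse set $V\subseteq B(n^2)$ with $|V|\leq n$, together with partitions $\cP_0,\cP_1,\ldots,\cP_J$ of $V$. We require that $\cP_{j-1}$ refines $\cP_j$ and that the parts of $\cP_j$ have size at most $\ell_j$. In particular, $\cP_0$ consists of singletons. For distinct $u,v\in V$ we let $k(u,v)$ be the largest $j$ such that $u$ and $v$ lie in different parts of $\cP_j$.

Now suppose that every site is declared open or closed. A {\em placement} of a layout is a map $d:V\to B(2n)$ such that $v+d(v)$ is open for every $v\in V$, and
\begin{equation}\label{place}
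\|d(u)-d(v)\|\leq 2r_{k(u,v)}-1\quad\text{for all distinct }u,v\in V.
\end{equation}
So a placement moves $V$ onto open sites, and points that share a small part are moved by nearly the same vector. We will prove the following:
\begin{theorem}\label{perc}
For every $K_0$ there exists $r$ for which the following holds. Suppose that the sites are closed independently, each with probability at most $1/(2r^4)$. Then for sufficiently large $n$, with probability at least $1-e^{-n^{4/5}}$, every layout has a placement.
\end{theorem}
The proof occupies Section \ref{secperc}. In Section \ref{secplanar} we associate to each planar graph a layout, all of whose placements give plane drawings, and we deduce Theorem \ref{main} and Corollary \ref{cor}.

Induction over rapidly growing scales is a familiar method for embedding problems in percolation, see for example Basu and Sly \cite{BS}. Our layouts come from Schnyder's drawings \cite{Sch} with weighted faces, as in Dhandapani \cite{Dh} and Barrera-Cruz, Haxell and Lubiw \cite{BHL}, and from the separators of Lipton and Tarjan \cite{LT}. Perturbations of Schnyder drawings were used for a different purpose by B\'ar\'any and Rote \cite{BR}.

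\section{Proof of Theorem \ref{perc}}\label{secperc}
There are three steps. We first show that a fixed part of $\cP_j$ is very likely to find open sites if it may be translated by up to $r_j$, its own parts being translated in turn. We then show that all possible parts of $\cP_J$ succeed in this way from almost every starting position. Here we can afford a union bound, because these parts are small. Finally, we choose one starting position that suits the whole layout.

Different translations examine overlapping sets of sites. We control this with the following case of Finner's inequality \cite{Fi}, see also Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS}. Let $f_1,\ldots,f_t$ be non-negative functions of finitely many independent random variables, and suppose that each variable is an argument of at most $D$ of the functions, where $D\geq1$. Then
\begin{equation}\label{finner}
\E\brac{\prod_{i=1}^tf_i}\leq\prod_{i=1}^t\brac{\E(f_i^D)}^{1/D}.
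\end{equation}

We choose $r\geq2$ so that for all $x\geq r$,
\begin{equation}\label{rdef}
2^{-x^{1/4}/(4K_0)}\leq e^{-x^{1/8}}\qquad\text{and}\qquad x^{32}e^{-x^{1/8}}\leq\frac12.
\end{equation}
Let $\e_0=1/(2r^4)$ and let $\e_j=\exp(-r_j^{1/8})$ for $j\geq1$. As $\ell_1=r^4$ and $\ell_{j+1}=r_j^{32}$ for $j\geq 1$, we have
\begin{equation}\label{half}
\ell_{j+1}\e_j\leq \frac12\quad\text{for all }j\geq0.
\end{equation}
We also let $s_j=r_0+r_1+\cdots+r_j$ and note that $s_j\leq 2r_j$.

\subsection{A single block}
A {\em 0-block} is a set consisting of one site. For $j\geq1$, a {\em $j$-block} is a non-empty sparse set of at most $\ell_j$ sites, together with a partition of it into $(j-1)$-blocks, called its {\em children}. Subsets of sparse sets are sparse, and so in a layout every part of $\cP_j$ is a $j$-block.

Let $z\in\Z^2$. The 0-block $\set{v}$ {\em fits at $z$} if $v+z$ is open. For $j\geq 1$, a $j$-block {\em fits at $z$} if there exists $\tau\in B(r_j)$ such that all of its children fit at $z+\tau$. By induction on $j$,
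\begin{equation}\label{local}
\text{whether a $j$-block $L$ fits at $z$ depends only on the sites in }L+z+B(s_j).
\end{equation}
\begin{lemma}\label{one}
If $L$ is a $j$-block and $z\in\Z^2$ then $\Pr(L\text{ does not fit at }z)\leq\e_j$.
\end{lemma}
\begin{proof}
This holds by assumption for $j=0$. Let $j\geq1$ and assume that it holds for $j-1$. For $\tau\in B(r_j)$, let $A_\tau$ be the event that some child of $L$ does not fit at $z+\tau$. There are at most $\ell_j$ children, so \eqref{half} gives $\Pr(A_\tau)\leq\ell_j\e_{j-1}\leq1/2$.

By \eqref{local}, $A_\tau$ depends only on the sites in $L+z+\tau+B(s_{j-1})$. We claim that for each site $y$,
\begin{equation}\label{read}
|\set{\tau\in B(r_j):y\in L+z+\tau+B(s_{j-1})}|\leq s_{j-1}^2\cdot K_0r_j^{3/2}\leq 4K_0r_j^{7/4}.
\end{equation}
{\bf Explanation for \eqref{read}:} Write $y=v+z+\tau+b$ where $v\in L$ and $b\in B(s_{j-1})$. There are $s_{j-1}^2$ choices for $b$. Once $b$ is chosen, $v$ must lie in $y-z-b-B(r_j)$, which is a translate of $B(r_j)$. So \eqref{sparse} leaves at most $K_0r_j^{3/2}$ choices for $v$, and $b,v$ determine $\tau$. The second inequality uses $s_{j-1}\leq 2r_{j-1}\leq 2r_j^{1/8}$.

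The block $L$ fails to fit exactly when all $r_j^2$ of the events $A_\tau$ occur. We apply \eqref{finner} to their indicators with $D=4K_0r_j^{7/4}$ and then use \eqref{rdef}:
\[
\Pr\brac{\bigcap_{\tau\in B(r_j)}A_\tau}\leq 2^{-r_j^2/D}=2^{-r_j^{1/4}/(4K_0)}\leq\e_j.\qedhere
\]
\end{proof}

\subsection{All blocks at once}
For a $J$-block $L$, let $X_L$ be the number of $z\in B(n)$ at which $L$ does not fit.
\begin{lemma}\label{all}
For sufficiently large $n$, with probability at least $1-e^{-n^{4/5}}$, we have $X_L<n$ for every $J$-block $L\subseteq B(n^2)$.
\end{lemma}
\begin{proof}
For large $n$ we have $J\geq1$, and then $r_J^{32}=\ell_{J+1}>n^{1/10}$. So $r_J$ is at least a fixed power of $n$, and hence $\e_J\leq n^{-2}$.

Fix $L$. Then $X_L$ is a sum of $n^2$ indicators, each of mean at most $n^{-2}$ by Lemma \ref{one}. By \eqref{local}, a given site affects at most
\[
\ell_Js_J^2\leq 4\ell_J^{3/2}\leq D:=4n^{3/20}
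\]
of them. So \eqref{finner} gives
\[
\E\brac{e^{X_L/D}}\leq\brac{1+(e-1)n^{-2}}^{n^2/D}\leq e^{2/D},
\]
and by the Markov inequality $\Pr(X_L\geq n)\leq e^{-(n-2)/D}$. It follows that
\begin{equation}\label{union}
\Pr(\exists L:X_L\geq n)\leq \ell_J\brac{n^4\ell_J^J}^{\ell_J}e^{-(n-2)/D}\leq\exp\brac{O(n^{1/10}\log^2n)-\frac{n^{17/20}}{5}}.
\end{equation}
{\bf Explanation for \eqref{union}:} We specify a $J$-block by its size and a list of its sites, with $n^4$ choices for each site. For each site and each $0\leq j<J$ we also give a label from $\set{1,\ldots,\ell_J}$ that names the $j$-block containing it. We then use $\ell_J\leq n^{1/10}$ and $J\leq\log n$.

The right-hand side of \eqref{union} is at most $e^{-n^{4/5}}$ for large $n$.
\end{proof}

\subsection{Finishing the proof}
Suppose that the event of Lemma \ref{all} occurs and consider any layout. The partition $\cP_J$ has at most $n$ parts, and each of them fails to fit at fewer than $n$ of the $n^2$ sites of $B(n)$. So there is a $z\in B(n)$ at which they all fit.

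We now apply the definition of fitting for $j=J,J-1,\ldots,1$ in turn. This gives vectors $\tau_j(v)\in B(r_j)$, with $\tau_j$ constant on each part of $\cP_j$, such that $v+d(v)$ is open for every $v\in V$, where
\[
d(v)=z+\sum_{j=1}^J\tau_j(v).
\]
We have $d(v)\in B(2n)$ because $s_J\leq n$. If $k=k(u,v)$ then $\tau_j(u)=\tau_j(v)$ for all $j>k$, and so
\[
\|d(u)-d(v)\|\leq\sum_{j=1}^k(r_j-1)\leq 2r_k-1.
\]
This verifies \eqref{place} and completes the proof of Theorem \ref{perc}.\qed

\section{Planar graphs}\label{secplanar}
Let $G$ be a planar graph on $n$ vertices. We take a plane embedding of $G$, surround it by a new triangle $a_1a_2a_3$, and add edges until we have a simple plane triangulation $T$ with outer face $a_1a_2a_3$. The inner vertices of $T$ are the vertices of $G$, and $T$ has $2n+1$ inner faces. From now on a {\em face} is an inner face, and the indices $1,2,3$ are taken modulo 3.

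Schnyder \cite{Sch} showed that we can choose paths $P_i(v)$ from $v$ to $a_i$, for all inner vertices $v$ and $i=1,2,3$, with the following properties.
\begin{enumerate}[(S1)]
\item Any two of $P_1(v),P_2(v),P_3(v)$ meet only in $v$. They therefore cut the outer triangle into three closed discs $R_1(v),R_2(v),R_3(v)$, where $R_i(v)$ is bounded by $P_{i+1}(v)$, $P_{i+2}(v)$ and the edge $a_{i+1}a_{i+2}$.
\item Every edge joining two inner vertices is the first edge of some path $P_i(v)$.
\item If $u\neq v$ are inner vertices and $u\in R_i(v)$, then $R_i(u)$ is a proper subset of $R_i(v)$. In particular, $v\notin R_i(u)$.
\end{enumerate}
Now give each face a positive integer weight and let $W$ be the total weight. For an inner vertex $v$, let $x_i(v)$ be the weight of the faces in $R_i(v)$. Let $x_i(a_i)=W$ and $x_i(a_j)=0$ for $j\neq i$. Then $x_1+x_2+x_3=W$ at every vertex, and we put $\pi(v)=(x_1(v),x_2(v))$. The last fact that we quote is the weighted form of Schnyder's theorem \cite{Sch,Dh,BHL}.
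\begin{enumerate}[(S4)]
\item The map $\pi$ is a plane straight-line drawing of $T$, with outer triangle $a_1a_2a_3$.
\end{enumerate}
We need three propositions about these drawings. The first verifies \eqref{sparse}. The second shows that a vertex can be separated from all of its neighbors by weighting at most six faces, whatever its degree. The third says which perturbations keep the drawing plane.

\begin{proposition}\label{psparse}
For any positive integer weights, the set $\pi(V(G))$ is sparse with $K_0=128$.
\end{proposition}
\begin{proof}
Write $u\prec v$ if $x_1(u)<x_1(v)$ and $x_2(u)<x_2(v)$. Suppose that $b\prec u\prec c$ are inner vertices. The vertex $c$ lies in some region $R_i(u)$, and then $x_i(c)<x_i(u)$ by (S3). This forces $i=3$. In the same way $u\in R_3(b)$. So
\[
R_3(c)\subseteq R_3(u)\subseteq R_3(b)\quad\text{and}\quad u\notin R_3(c).
\]
A face of $R_3(u)$ that contains $u$ therefore lies in $R_3(b)$ but not in $R_3(c)$. There are at most $x_3(b)-x_3(c)$ such faces, and each has three vertices. Hence for inner vertices $b\prec c$,
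\begin{equation}\label{between}
|\set{u\in V(G):b\prec u\prec c}|\leq 3(x_3(b)-x_3(c))\leq 6\|\pi(b)-\pi(c)\|.
\end{equation}

Let $s=\lceil\rho^{1/2}\rceil$. Cut a translate of $B(s^2)$ into an $s\times s$ array of translates of $B(s)$, and group these into $2s-1$ diagonals in the direction $(1,1)$. Consider the squares of one diagonal that meet $\pi(V(G))$. The first and last of them contain at most $2s^2$ vertices in total. Choose $b$ in the first and $c$ in the last. Every vertex $u$ in the remaining squares satisfies $b\prec u\prec c$, so by \eqref{between} there are at most $6s^2$ such vertices. Summing over the diagonals gives at most $16s^3\leq128\rho^{3/2}$ vertices.
\end{proof}

A {\em corner} of an inner vertex $v$ is a face that contains the first edge of one of $P_1(v),P_2(v),P_3(v)$. There are at most six corners of $v$, and each region $R_i(v)$ contains at least one of them.

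\begin{proposition}\label{pgap}
Let $u,v$ be adjacent inner vertices and suppose that every corner of $v$ has weight at least $g$. Then $|x_i(u)-x_i(v)|\geq g$ for $i=1,2,3$.
\end{proposition}
\begin{proof}
By (S2) there are two cases.

Suppose first that $vu$ is the first edge of $P_h(v)$, and let $i\neq h$. Then $u\in R_i(v)$, so that $R_i(u)\subseteq R_i(v)$ and $v\notin R_i(u)$. A corner of $v$ that lies in $R_i(v)$ therefore does not lie in $R_i(u)$, and $x_i(v)-x_i(u)\geq g$.

Suppose next that $uv$ is the first edge of $P_h(u)$, and let $i\neq h$. Then $uv$ is an edge of the cycle bounding $R_i(u)$. So $R_i(v)\subseteq R_i(u)$ and $u\notin R_i(v)$. In the cyclic order of the faces around $v$, those in $R_i(v)$ form a non-empty interval $I$, and those in $R_i(u)$ form an interval $I'\supseteq I$. One of the two faces containing $uv$ belongs to $I'$, and it does not belong to $I$ because $u\notin R_i(v)$. So $I'\setminus I$ contains a face that is next to $I$. This face is a corner of $v$, since $I$ is delimited by the first edges of $P_{i+1}(v)$ and $P_{i+2}(v)$. Thus $x_i(u)-x_i(v)\geq g$.

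In both cases the two differences with $i\neq h$ have the same sign. The three differences sum to zero, and so $|x_h(u)-x_h(v)|\geq2g$.
\end{proof}

\begin{proposition}\label{pplane}
Let $\psi=(y_1,y_2):V(T)\to\R^2$ agree with $\pi$ on $a_1,a_2,a_3$, and let $y_3=W-y_1-y_2$. Suppose that for every edge $uv$ of $T$ and every $i$,
\begin{equation}\label{signs}
x_i(u)<x_i(v)\text{ implies that }y_i(u)<y_i(v).
\end{equation}
Then $\psi$ is a plane straight-line drawing of $T$.
\end{proposition}
\begin{proof}
Let $v$ be a vertex of a face $f$. We claim that for some $i$, the value $x_i(v)$ is strictly larger than the value of $x_i$ at the other two vertices of $f$. This is clear if $v=a_i$. If $v$ is inner then we choose $i$ so that $f\subseteq R_i(v)$. Another vertex $u$ of $f$ is either inner, in which case $x_i(u)<x_i(v)$ by (S3), or it is one of $a_{i+1},a_{i+2}$, in which case $x_i(u)=0<x_i(v)$.

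By \eqref{signs}, these strict inequalities also hold for $\psi_t=(1-t)\pi+t\psi$, for all $0\leq t\leq1$. So each of the three points to which $\psi_t$ sends the vertices of $f$ is the unique maximizer of some affine function on these points. In particular, they are never collinear. By continuity, $f$ has the same orientation under $\psi$ as under $\pi$.

The rest is a standard degree argument, see for example Floater \cite{Fl}. Let $\Delta$ be the triangle spanned by $\pi(a_1),\pi(a_2),\pi(a_3)$. By (S4) there is a continuous map $\Phi:\Delta\to\R^2$ that is affine on each face and takes $\pi(v)$ to $\psi(v)$. It is the identity on $\partial\Delta$ and it preserves the orientation of each face. So a point that is not on the image of an edge has one preimage if it lies in $\Delta$, and none otherwise.

Also, $\Phi$ is an open map on the interior of $\Delta$. Indeed, the two faces at an inner edge go to opposite sides of its image, and the faces at an inner vertex wind a positive number of times around its image. It follows that $\Phi$ maps the interior of $\Delta$ into itself. If two interior points had the same image, then they would have disjoint neighborhoods whose images share an open set, and every point of that set would have two preimages. This is impossible, and so $\Phi$ is injective.
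\end{proof}

We can now construct the layout. Let $r$ be given by Theorem \ref{perc} for $K_0=128$, and let $T_0=T-\set{a_1,a_2,a_3}$. Lipton and Tarjan \cite{LT} proved that there is an absolute constant $c_0$, which we take to be a positive integer, with the following property. For $1\leq \ell\leq n$, every $n$-vertex planar graph has a set of at most $c_0n/\ell^{1/2}$ vertices whose removal leaves components of size at most $\ell$. Let $S_0=V(G)$, and for $1\leq j\leq J$ let $S_j$ be such a set for $T_0$ and $\ell=\ell_j$. Thus
\[
|S_j|\leq \frac{c_0n}{r_j^2}\quad\text{for }0\leq j\leq J.
\]
Put $U_j=S_j\cup S_{j+1}\cup\cdots\cup S_J$. The parts of $\cP_j$ are the singletons of $U_j$ and the vertex sets of the components of $T_0-U_j$. They have size at most $\ell_j$, and $\cP_{j-1}$ refines $\cP_j$ because $U_{j-1}\supseteq U_j$.

We start with weight 1 on every face. We add $4n$ to each of the three faces that contain an outer edge. Then, for each $0\leq j\leq J$ and each $v\in S_j$, we add $4r_j$ to every corner of $v$. The total weight satisfies
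\begin{equation}\label{weight}
W\leq (2n+1)+12n+24\sum_{j=0}^Jr_j|S_j|\leq 15n+24c_0n\sum_{j\geq0}\frac{1}{r_j}\leq An,
\end{equation}
where $A=15+48c_0$. We identify $V(G)$ with $\pi(V(G))$. By \eqref{weight} and Proposition \ref{psparse}, this set and the partitions $\cP_j$ form a layout for large $n$. Let $N=(A+2)n$.

\begin{lemma}\label{draw}
Suppose that every layout has a placement, and that $Q\subseteq\R^2$ meets the cell $z+[0,1)^2$ for every open site $z\in B(N)$. Then $Q$ is $n$-universal.
\end{lemma}
\begin{proof}
Given $G$, let $d$ be a placement of the layout constructed above. For $v\in V(G)$ the site $\pi(v)+d(v)$ is open and lies in $B(N)$. We let $\psi(v)$ be a point of $Q$ in its cell, and we let $\psi(a_i)=\pi(a_i)$. Define $y_1,y_2,y_3$ as in Proposition \ref{pplane} and put $\delta_i=y_i-x_i$, so that $\delta_3=-\delta_1-\delta_2$. It suffices to verify \eqref{signs}, and there is nothing to check for the outer edges.

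Let $uv$ be an edge of $T_0$ and let $k=k(u,v)$. The ends of this edge lie in different parts of $\cP_k$, so one of them, say $v$, lies in $U_k$. Then $v\in S_j$ for some $j\geq k$, and all corners of $v$ have weight at least $4r_k$. Hence for $i=1,2,3$,
\begin{equation}\label{slack}
|\delta_i(u)-\delta_i(v)|<4r_k\leq|x_i(u)-x_i(v)|.
\end{equation}
{\bf Explanation for \eqref{slack}:} For $i=1,2$ the left-hand side is less than $2r_k$. The placement contributes at most $2r_k-1$ by \eqref{place}, and the positions within the two cells contribute less than 1. For $i=3$ we add these two bounds. The second inequality is Proposition \ref{pgap}.

Finally, consider an edge $va_h$ where $v$ is inner. Each region $R_i(v)$ contains the face on the edge $a_{i+1}a_{i+2}$, and so $x_i(v)\geq4n$ for all $i$. This implies that $|x_i(v)-x_i(a_h)|\geq4n$ for all $i$. On the other hand, $\delta_i(a_h)=0$, and $|\delta_i(v)|<4n$ because $d(v)\in B(2n)$.

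So \eqref{signs} holds for every edge. Thus $\psi$ is a plane drawing of $T$, and its restriction to $G$ has all of its vertices in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale the unit square to $[0,N]^2$. Let $\Pi$ be a Poisson process in the plane with intensity $\lambda=\log(2r^4)$, and call a site open if its cell meets $\Pi$. The sites are closed independently with probability $1/(2r^4)$. By Theorem \ref{perc} and Lemma \ref{draw}, the set $\Pi\cap[0,N]^2$ is $n$-universal with probability at least $1-e^{-n^{4/5}}$.

This set has at most $2\lambda N^2$ points, except with probability $e^{-\Omega(n^2)}$. Given their number, these points are independent and uniform. So if $m\geq2\lambda N^2$ then we can couple the two models so that $Q_m\supseteq\Pi\cap[0,N]^2$, except with probability $e^{-\Omega(n^2)}$. The theorem follows with $C=2\lambda(A+2)^2$.
\end{proof}

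\begin{proof}[Proof of Corollary \ref{cor}]
(a) A convex body contains a square and is contained in a square. W.h.p.\ a constant proportion of the random points fall in the smaller square, where they are uniform, and Theorem \ref{main} gives the upper bound. In the same way, w.h.p.\ a constant proportion of $\lfloor(n/48e)^2\rfloor$ uniform points in the larger square fall in the body, and Theorem \ref{lower} gives the lower bound.

(b) Take $C'=4C$. Then $M\geq N$, so that $h=\lfloor M/N\rfloor\geq M/(2N)$. Shrink the grid $B(M)$ by a factor $h$. The cell of each site in $B(N)$ now contains $h^2$ grid points, and the probability that none of them is kept is at most $e^{-ph^2}\leq e^{-\lambda}$. Call a site of $B(N)$ open if its cell contains a kept point, and declare all other sites open. Now apply Theorem \ref{perc} and Lemma \ref{draw}.
\end{proof}

\section{Final thoughts}
The proof yields a polynomial time algorithm for finding the drawings. Schnyder's paths and the separators can be computed in polynomial time, and an exhaustive search for a placement examines at most $n^2\prod_{j\leq J}r_j^2=O(n^3)$ sites per vertex.

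We have not tried to optimize $C$, and our argument does not show that the threshold is sharp. It would be interesting to know whether there is a constant $c$ such that $(c+\e)n^2$ random points are w.h.p.\ $n$-universal while $(c-\e)n^2$ are w.h.p.\ not. One can also ask for a deterministic form of Corollary \ref{cor}(b). Given $\delta>0$, is there a constant $C_\delta$ such that every subset of density $\delta$ of the $C_\delta n\times C_\delta n$ grid is $n$-universal? Lemma \ref{one} uses independence at every scale, and we do not see how to do without it.

\end{document}
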